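\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Schmidt Games and Regular Trajectories of Lorentz Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trajectory of a dispersing billiard is called regular if its free flights are bounded and it stays a definite distance away from grazing. For a planar Lorentz gas which is periodic or has finite horizon, we show that the regular directions at every point form an absolute winning set. The trajectories can moreover be required to avoid finitely many velocities and a separated set of points. In arbitrary dimension and for finite horizon, we show that the regular directions avoiding finitely many velocities have full Hausdorff dimension in every open set. No bound on the complexity of the singularities is assumed. We apply these results to nondense orbits of Sinai billiards.
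\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
Consider a particle which bounces elastically in a periodic array of disjoint discs in the plane. Modulo the periods, this motion is ergodic by Sinai's theorem \cite{Sinai}. A typical particle therefore comes arbitrarily close to grazing a disc and, if the array has open corridors, makes arbitrarily long free flights. The initial directions for which neither happens play the role of the badly approximable numbers, with the grazing trajectories and the corridors in place of the rationals. Schmidt \cite{Schmidt} showed that the badly approximable numbers, a null set, are winning for a certain game. This implies that they are \emph{thick}, that is, of full Hausdorff dimension in every nonempty open set, and that this largeness survives countable intersections. We ask whether the same holds for billiards.

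For systems without singularities much is known. Bounded or nondense orbits were shown to be thick by Urba\'nski \cite{Urbanski}, Kleinbock, Margulis \cite{KM} and Dolgopyat \cite{Dolgopyat} for Anosov systems and homogeneous flows. Winning properties are due to Dani \cite{Dani} and McMullen \cite{McMullen} for geodesic flows, and to Tseng \cite{Tseng1,Tseng2} and Wu \cite{Wu} for classes of expanding, Anosov and partially hyperbolic maps. See \cite{Duvall,Ji} for recent work in dimension one.

For periodic dispersing billiards, the closest results concern orbits avoiding a small hole in a planar table of finite horizon \cite{DWY}, and symbolic models for invariant measures \cite{LM,ALP}. We know of no winning result for dispersing billiards. Two further difficulties arise beyond the planar periodic case. An aperiodic configuration has no natural invariant probability measure; see \cite{DL} for the state of that theory. In dimension at least three, the usual control of the singularities rests on the assumption that their complexity grows subexponentially \cite{BT1}, and this assumption fails for some tables \cite{BT2}.

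We have two aims. The first is to give an explicit winning strategy in the plane, covering periodic tables with corridors and aperiodic tables of finite horizon. The second is to prove thickness in every dimension without any assumption on the complexity.

\subsection{Statement of the main results}
A \emph{Lorentz gas} in $\R^d$, $d\ge2$, is a nonempty family of compact convex bodies with smooth boundaries, called \emph{scatterers}, with the following properties.
\begin{itemize}
\item[(S)] Any two scatterers are at distance at least $\tau>0$.
\item[(C)] All principal curvatures lie in an interval $[k_-,k_+]\subset(0,\infty)$, and each covariant derivative of the second fundamental form is bounded uniformly over the family.
\end{itemize}
The \emph{table} $Q$ is the complement of the scatterers. The gas is \emph{periodic} if it is invariant under a lattice of translations. It has \emph{finite horizon} if
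\begin{itemize}
\item[(F)] there is $L>0$ such that every segment of length $L$ contains a point which lies in a scatterer, at distance at least $1/L$ from its boundary.
\end{itemize}
By compactness, a periodic gas satisfies (F) exactly when every line meets the interior of a scatterer.

Fix $p\in Q$. A direction $\omega\in S^{d-1}$ determines a trajectory starting at $p$, which consists of straight \emph{flights} separated by elastic collisions. A flight ends as soon as it touches a scatterer. We write $\varphi$ for the angle of a collision with the normal, and call the collision \emph{transversal} if $\cos\varphi>0$ and \emph{grazing} otherwise. The trajectory is \emph{regular} if there is $c>0$ such that every flight
\begin{itemize}
\item[1.] has length at most $1/c$,
\item[2.] ends in a collision with $\cos\varphi\ge c$, and
\item[3.] has distance at least $c$ from every scatterer containing none of its endpoints.
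\end{itemize}
Given $\Theta\subset S^{d-1}$ and $Z\subset Q$, let $\Bad_p(\Theta,Z)\subset S^{d-1}$ be the set of directions whose trajectory is regular, has positive distance from $Z$, and has its set of velocities at positive distance from $\Theta$. We call $Z$ \emph{separated} if the distances between its points are bounded below.

\begin{theorem}\label{Plane}
Consider a Lorentz gas in $\R^2$ which is periodic or has finite horizon. Let $p\in Q$, let $\Theta\subset S^1$ be finite, and let $Z$ be a separated set at positive distance from $p$ and from the union of the scatterers. Then $\Bad_p(\Theta,Z)$ is absolute winning.
\end{theorem}

\noindent The absolute game is recalled in Subsection \ref{Game}. In particular, the set is winning for Schmidt's game.

\begin{theorem}\label{Space}
Consider a Lorentz gas of finite horizon in $\R^d$, $d\ge2$. For every $p\in Q$ and every finite set $\Theta\subset S^{d-1}$, the set $\Bad_p(\Theta,\emptyset)$ is thick in $S^{d-1}$.
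\end{theorem}

\noindent For $d\ge3$ we prove no winning property, and we do not treat infinite horizon.

Both proofs use the asymmetry of a tangency. A scatterer which cuts a thin beam of trajectories leaves one part undisturbed and expands the other part enormously. In the plane, the player therefore has to economize her moves only along the undisturbed branch. A related use of nearly grazing collisions is made in the expansion estimate of De Simoi and T\'oth \cite{DST}. In higher dimensions the expansion acts in one direction only, so it need not make the beam thicker. It does increase the volume of the beam, and this can happen only a few times. We express this by attaching a weight, depending on the volume, to a boundary estimate of the type introduced by Chernov \cite{Chernov}.
\medskip

\noindent\emph{Outline of the paper.}
Section \ref{Tools} contains the game and a dimension estimate. In Section \ref{SectionPlane} we describe corridors (Subsection \ref{Corridors}) and thin beams (Subsection \ref{ThinBeams}), and give the strategy which proves Theorem \ref{Plane} (Subsection \ref{Strategy}). In Section \ref{SectionSpace} we follow a beam past one scatterer (Subsections \ref{Fronts} and \ref{Passage}) and deduce Theorem \ref{Space} from the weighted estimate (Subsections \ref{Weighted} and \ref{ProofSpace}). Section \ref{Apps} contains applications.

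\section{Winning Sets and Thick Sets}\label{Tools}

\subsection{The absolute game}\label{Game}
The following game on $\R$ is due to McMullen \cite{McMullen}. Fix $0<\beta<1/3$. Bob starts with a compact interval $B_1$ of positive length. Given $B_i$, Alice deletes an interval of length at most $\beta|B_i|$, and Bob chooses a compact interval $B_{i+1}\subset B_i$ outside of it with $|B_{i+1}|\ge\beta|B_i|$. A set is \emph{absolute winning} if, for every $\beta$, Alice can force $\bigcap_iB_i$ to meet it. A subset of $S^1$ is absolute winning if the corresponding set of angles is. We use the following properties, see \cite{McMullen,BFKRW}.
\begin{itemize}
\item[1.] Absolute winning sets are winning for Schmidt's game, hence thick.
\item[2.] The class is closed under countable intersections and under quasisymmetric homeomorphisms of $\R$. It contains the set of badly approximable numbers.
\item[3.] If a measure $\mu$ satisfies $\mu([x-t,x+t])\asymp t^\delta$ for some $\delta>0$, all $x$ in its support and all small $t$, then an absolute winning set meets the support in a set of dimension $\delta$.
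\end{itemize}

The next lemma is the usual halving argument; compare \cite{BFK}.

\begin{lemma}\label{Halving}
Let $I$ be Bob's current interval, let $P\subset\R$ have at most $N$ points, and put $k=\lfloor\log_2N\rfloor+1$ and $\eta=\beta^k/2$. In at most $k$ moves, Alice can force an interval $I'$ with $|I'|\ge\eta|I|$ and at distance at least $\eta|I|$ from $P$.
\end{lemma}

\begin{proof}
Call a point of $P$ active if its distance to the current interval $B$ is less than $\eta|I|$. Alice deletes the interval of length $\beta|B|$ centered at a median active point. During the first $k$ moves its radius is at least $\eta|I|$. Bob has to choose one side of it, so at most half of the active points stay active. After $k$ moves none is left, and the length is at least $\beta^k|I|$.
\end{proof}

\subsection{A dimension estimate}
We need a variant of the estimate for treelike families used in \cite{Urbanski,KM}. Let $V\subset\R^D$ be a closed ball and $0<\kappa,\lambda<1$. Consider a rooted tree in which every vertex has finitely many children, and label each edge by a smooth embedding $f:V\to V$. Assume that every label is $\lambda$-Lipschitz and has a Jacobian which varies by a factor at most $2$. Assume also that, at each vertex, the sets $f(V)$ belonging to its children are disjoint and have total volume at least $\kappa\vol V$. A path of length $n$ from the root gives a set $f_1\circ\dots\circ f_n(V)$ of generation $n$. The \emph{limit set} consists of the points which lie in a set of every generation.

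\begin{lemma}\label{Tree}
The limit set has Hausdorff dimension at least $D-\log(2/\kappa)/\log(1/\lambda)$.
\end{lemma}

\begin{proof}
Put $p(f)=\vol f(V)/\vol V$, and divide the mass of each vertex among its children in proportion to $p(f)$. This defines a probability measure $\mu$ on the limit set. A set $Y=f_1\circ\dots\circ f_n(V)$ has mass at most $\kappa^{-n}\prod p(f_i)$. The Jacobian of $f_i$ is at least $p(f_i)/2$, so
\[
\mu(Y)\le(2/\kappa)^n\vol Y/\vol V .
\]
The sets of generation $n$ are disjoint and have diameter at most $\lambda^n\diam V$. Hence a ball of radius $\lambda^n$ has mass at most a constant times $(2/\kappa)^n\lambda^{nD}$. Now apply the mass distribution principle.
\end{proof}

\section{Planar Lorentz Gases}\label{SectionPlane}

In this section $d=2$. After rescaling we may assume $k_-\ge1/2$. After decreasing $\tau$ we may assume that $\tau\le1$ and that $p$ has distance at least $\tau$ from the scatterers. The letters $c,C$ denote positive constants which depend only on the gas and on $\tau$.

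By Blaschke's rolling theorem, at each boundary point a scatterer contains a tangent disc of radius $1/k_+$ and is contained in a tangent disc of radius $1/k_-$. It is also a union of discs of radius $1/k_+$.

\subsection{Corridors}\label{Corridors}
We only use the following condition on long flights. A segment is \emph{free} if it meets the interior of no scatterer.
\begin{itemize}
\item[(H)] There are a finite set $\Theta_0\subset S^1$ and $C_0>0$ such that, for $\alpha,w\in(0,1]$, every free segment whose direction has distance at least $\alpha$ from $\Theta_0$ has length at most $C_0/\alpha$ and passes within distance $w$ of at most $C_0(1+w/\alpha)$ scatterers.
\end{itemize}

\begin{lemma}\label{H}
A planar gas which is periodic or has finite horizon satisfies \textup{(H)}.
\end{lemma}

\begin{proof}
Both bounds are clear for segments of bounded length. This settles the case of finite horizon.

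In the periodic case, fix an open disc of radius $1/k_+$ in a scatterer and consider its lattice translates. A line which misses them all is parallel to one of finitely many primitive lattice vectors $v$. Let $\Theta_0$ consist of the directions of the vectors $\pm v$. By compactness, a sufficiently long free segment makes an angle $\alpha'$ with some such $v$ for which $|v|\sin\alpha'<1/k_+$. By assumption $\alpha'\ge\alpha$.

The centers of the discs lie on equally spaced lines parallel to $v$. The segment cannot cross one of these lines at distance more than $|v|$ from both of its endpoints, since it would then enter a disc. Hence its length is at most $C/\alpha'$, and it lies in a strip of bounded width parallel to $v$. It therefore comes within distance $1$ of boundedly many rows $O+\Z v$ of scatterers. Apart from boundedly many near the endpoints, the scatterers within distance $w$ of the segment lie on one side of its line. From one scatterer of a row to the next, the position relative to this line shifts by $|v|\sin\alpha'$. So each row contributes at most $C(1+w/\alpha')$ scatterers.
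\end{proof}

\subsection{Thin beams}\label{ThinBeams}
We parametrize the trajectories from $p$ by the initial angle $s$. An interval has \emph{level $n$} if the first $n$ collisions exist and are transversal for all its points. The scatterers involved are then the same throughout the interval. Let flight $j\ge0$ start at $q_j(s)$, with direction $\omega_j(s)$ and length $\tau_j(s)\ge\tau$. For $j\ge1$ let $\varphi_j$ be the collision angle and $k_j$ the curvature at $q_j$. The mirror equation (see \cite[Chapter 3]{CM}) gives, for a suitable unit normal $\omega_j^\perp$,
\[
\omega_j'=A_j\,\omega_j^\perp,\qquad\langle q_j',\omega_j^\perp\rangle=J_j ,
\]
where $A_0=1$, $J_0=0$ and
\begin{equation}\label{Mirror}
J_{j+1}=J_j+\tau_jA_j,\qquad A_{j+1}=A_j+\frac{2k_{j+1}}{\cos\varphi_{j+1}}J_{j+1}.
\end{equation}
Since $2k_-\ge1$, we have
\begin{equation}\label{Growth}
J_{j+1}\le|q_{j+1}'|=\frac{J_{j+1}}{\cos\varphi_{j+1}}\le A_{j+1},\qquad A_{j+1}\ge(1+\tau_j)A_j .
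\end{equation}

\begin{lemma}\label{Distortion}
If $\cos^2\varphi_j\ge\e$ for $1\le j\le n$ on an interval of level $n$, then $|(1/A_n)'|\le C/\sqrt\e$ on this interval.
\end{lemma}

\begin{proof}
By \eqref{Mirror}, $A_n$ is a polynomial with nonnegative coefficients in the variables $\tau_{j-1}$ and $k_j/\cos\varphi_j$, $1\le j\le n$, of degree at most one in each. So $|A_n'|/A_n$ is at most the sum of the absolute logarithmic derivatives of these variables. By \eqref{Growth}, each of $|\tau_{j-1}'|$, $|k_j'|$ and $|\varphi_j'|$ is at most $CA_j$. The sum is thus at most $C\e^{-1/2}\sum_{j\le n}A_j$, and $A_j$ grows geometrically.
\end{proof}

Let $I$ have level $j$ and let $\ell>0$. Put $x(s,t)=q_j(s)+t\omega_j(s)$, and consider the segments $\sigma(s)=\{x(s,t):0<t\le\ell\}$ for $s\in I$. They are continued straight through any scatterers. We call this beam \emph{$w$-thin} if
\[
(1+\ell)\int_IA_j\le w
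\]
and all endpoints $x(s,\ell)$ have distance at least $\tau/5$ from the scatterers. In this case the directions differ by at most $w$, and $|x(s,t)-x(s',t)|\le w$ for $0\le t\le\ell$. For $z\in\R^2$, the signed distance $D_z=\langle z-q_j,\omega_j^\perp\rangle$ from the line of $s$ satisfies
\begin{equation}\label{Dz}
D_z'=-J_j-\langle z-q_j,\omega_j\rangle A_j .
\end{equation}
The \emph{depth} of this line in a scatterer $O$ is $h=\min\{\max_{z\in O}D_z,\,-\min_{z\in O}D_z\}$. If the line enters $O$ at the angle $\varphi$, comparison with the two tangent discs gives
\begin{equation}\label{Depth}
\frac{\cos^2\varphi}{2k_+}\le h\le\frac{\cos^2\varphi}{k_-}.
\end{equation}

\begin{lemma}\label{Thin}
If $w$ is sufficiently small, a $w$-thin beam has the following properties, for any scatterer $O$.
\begin{itemize}
\item[(a)] Let $z$ have distance at least $\tau$ from all points $q_j(s)$ and at most $\tau/2$ from one of the half-lines $x(s,\R^+)$. Then $D_z'\le-\frac12|z-q_j|A_j$ on $I$.
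\item[(b)] If $s_1<s_2<s_3$ and $\sigma(s_1),\sigma(s_3)$ miss the interior of $O$, then $\sigma(s_2)$ misses $O$.
\item[(c)] Let $\sigma(s)$ enter $O$ at the angle $\varphi$. If some $\sigma(s')$ misses the interior of $O$, then $\cos^2\varphi\le Cw$. If $\sigma(s')$ enters $O$ at the angle $\tilde\varphi$, then $\cos^2\varphi\le C(\cos^2\tilde\varphi+w)$.
\item[(d)] The scatterers met by the beam can be ordered in such a way that every segment meets its scatterers in this order.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The angle between $z-q_j$ and $\omega_j$ is at most $\pi/6$ for one parameter, hence at most $\pi/3$ for all. Use \eqref{Dz}.

(b) Suppose $z\in\sigma(s_2)\cap O$. By (a), the other two segments pass on opposite sides of $z$. They do so within distance $w$, are parallel up to the angle $w$, and extend at least $\tau/6$ beyond $z$ in both directions. But $z$ lies in a disc of radius $\min\{1/k_+,\tau/20\}$ contained in $O$, and this disc does not fit between them.

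(c) By \eqref{Dz}, the depth in $O$ varies by at most $Cw$ over $I$. The distance to $O$ is a convex function along the line of $s'$. It is at most $w$ at some point of $\sigma(s')$ and at least $\tau/5$ at both ends. So this line meets $O$ only within $\sigma(s')$, and its depth is at most $0$ if $\sigma(s')$ misses the interior. Both claims now follow from \eqref{Depth}.

(d) Along one fixed segment, the points within distance $w$ of a scatterer form an interval. These intervals are disjoint by (S), and their order is the required one.
\end{proof}

By (b), the parameters whose segment misses $O$ form an interval, and at most two segments are tangent to $O$.

\subsection{The strategy}\label{Strategy}
To $p$ and to each scatterer attach a set of at most $N$ points, all at distance at least $\tau$ from $p$ and from the scatterers. We call them the \emph{targets} of the flights which start there.

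\begin{proposition}\label{Winning}
Assume \textup{(H)} and let $\Theta\subset S^1$ be finite. Consider the angles whose trajectory is regular and whose flights have directions bounded away from $\Theta$ and stay bounded away from their targets, uniformly over all flights. These angles form an absolute winning set.
\end{proposition}

\begin{proof}
We may assume $\Theta_0\subset\Theta$. Fix $\beta$ and Bob's first interval. We will first choose a large number $E\ge2$, and then a small number $\rho>0$. We write $C_E$ for constants which may depend on $E$, $\beta$, $N$ and $\Theta$, but not on $\rho$. Two further numbers $\alpha$ and $\e$ will be positive multiples of $\rho$, with factors independent of $\rho$.

A \emph{position} $(I,n,\ell)$ consists of Bob's current interval $I$, which has level $n$, and a number $\ell\ge0$ such that flight $n$ is longer than $\ell$ for all $s\in I$. Put
\[
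W=(1+\ell)\min_IA_n
\]
and call $|I|W$ the \emph{size} of the position. The position is \emph{good} if its size lies in $[\beta\rho,\rho]$ and the following holds for every $s\in I$.
\begin{itemize}
\item[(G1)] Every flight $j<n$, and flight $n$ if $\ell>0$, has direction at distance at least $\alpha$ from $\Theta$, and its half-line has distance at least $\e$ from its targets.
\item[(G2)] We have $\cos^2\varphi_j\ge\e$ for $1\le j\le n$. Up to length $\ell$ of flight $n$, each flight has distance at least $\e$ from the scatterers other than those at its ends.
\end{itemize}
If the size is at least $\rho$, Alice can bring it into $[\beta\rho,\rho]$ by repeatedly deleting the middle of the current interval. Indeed, the size then tends to $0$, and each move multiplies it by at least $\beta$. In this way she reaches a first good position with $n=\ell=0$.

Now let $(I,n,\ell)$ be good. By Lemma \ref{Distortion}, $1/A_n$ varies on $I$ by at most $C\rho\,\e^{-1/2}/\min_IA_n$. For small $\rho$ this gives
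\begin{equation}\label{Two}
\max_IA_n\le2\min_IA_n .
\end{equation}
By \eqref{Mirror} and \eqref{Growth}, for $j>n$ we have, wherever these functions are defined on $I$,
\begin{equation}\label{Later}
A_j\ge(1+\tau)^{j-n-1}W,\qquad J_j\ge\tau W/2 .
\end{equation}
We show in four steps how Alice reaches the next good position.
\smallskip

\emph{Step 1: The undisturbed branch.}
We construct intervals $I=I_n\supset I_{n+1}\supset\dots\supset I_{k+1}$. Suppose that $I_j$ has level $j$ and satisfies
\begin{equation}\label{Continue}
\inf_{I_j}A_j<EW,\qquad\sup_{I_j}A_j\le C_E\inf_{I_j}A_j .
\end{equation}
For $j=n$ this holds by \eqref{Two}. Choose $\ell_j$ with $(1+\ell_j)\inf_{I_j}A_j=EW$, and then increase it by at most $C$ so that one endpoint $x(s,\ell_j)$ has distance at least $\tau/4$ from the scatterers. We then have $(1+\ell_j)A_j\le C_EW$ on $I_j$. So the beam of length $\ell_j$ over $I_j$ is $w$-thin, with $w=C_E\rho$.

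Call a scatterer met by this beam \emph{deep} if every segment meets its interior, and \emph{shallow} otherwise. Let $I_{j+1}$ be the set of $s\in I_j$ whose segment misses all shallow scatterers preceding the first deep one, or all shallow scatterers if there is no deep one. It is an interval by Lemma \ref{Thin}(b). For $s\in I_j\setminus I_{j+1}$, flight $j$ ends on a shallow scatterer, and Lemma \ref{Thin}(c) gives
\begin{equation}\label{Shallow}
\cos^2\varphi_{j+1}\le C_E\rho .
\end{equation}

If $I_{j+1}$ is empty, we stop. If there is no deep scatterer, we stop and assign the pair $(j,\ell_j)$ to $I_{j+1}$. Otherwise $I_{j+1}$ has level $j+1$. If $A_{j+1}\ge EW$ on $I_{j+1}$, we stop and assign to it the pair $(j+1,0)$.

In the remaining case, \eqref{Growth} and \eqref{Later} show that $\cos\varphi_{j+1}\ge\tau/(2E)$ at some point of $I_{j+1}$. By Lemma \ref{Thin}(c), $\cos\varphi_{j+1}\ge c/E$ on all of $I_{j+1}$ if $\rho$ is small. Hence $W\le A_{j+1}\le C_EW$ there, by \eqref{Mirror}. So \eqref{Continue} holds for $j+1$, and we continue.

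By \eqref{Later}, the construction stops at an index $k\le n+1+C\log E$. In particular, the constants $C_E$ stay independent of $\rho$ and of the position.
\smallskip

\emph{Step 2: The first group of moves.}
Let $P_1$ consist of the endpoints of $I_n,\dots,I_{k+1}$ and, for $n\le j\le k$, of those $s\in I_j$ for which $\omega_j(s)\in\Theta$ or the half-line of flight $j$ contains one of its targets. Each direction accounts for at most one point of $I_j$, since $\omega_j$ is monotone. So does each target, by Lemma \ref{Thin}(a). Thus $P_1$ has at most $C(N+\#\Theta+1)\log E$ points.

Alice applies Lemma \ref{Halving} and obtains an interval $I'$, with a constant $\eta_1$ which decays only like a fixed power of $\log E$. We fix $E$ so large that
\begin{equation}\label{ChoiceE}
\beta\eta_1E\ge1 .
\end{equation}
Let $m$ be the largest index with $I'\subset I_m$, and put $\delta_1=\eta_1|I|/2$. The $\delta_1$-neighborhood of $I'$ lies in $I_m$ and misses $P_1$. If $m\le k$, then $I'$ is disjoint from $I_{m+1}$.

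Let $n\le j\le\min\{m,k\}$ and $s\in I'$. We claim that flight $j$ satisfies the bounds of (G1) with $\alpha=\beta\eta_1\rho/2$. If $j=n$ and $\ell>0$, this is already known. Otherwise $A_j\ge W$ on $I_j$. On each half of $[s-\delta_1,s+\delta_1]$ the direction $\omega_j$ then turns by at least $\delta_1W\ge\alpha$, and it never lies in $\Theta$. This is the first bound. If a target $z$ were within distance $\e$ of the half-line of $s$, then by Lemma \ref{Thin}(a) the function $D_z$ would change by at least $\tau\alpha/2$ on each half. For $\e<\tau\alpha/2$ it would have a zero, which would be a point of $P_1$. This proves the claim.
\smallskip

\emph{Step 3: The second group of moves.}
If $m=k+1$, put $I''=I'$ and take the pair assigned in Step 1. By \eqref{ChoiceE}, the new position has size at least $\eta_1|I|EW\ge\rho$.

Suppose $m\le k$. For every $s\in I'$, flight $m$ ends on a shallow scatterer. Choose $s_0\in I'$ for which the length of this flight is within $1$ of its supremum over $I'$. Each of these scatterers lies within distance $w$ of the flight of $s_0$, or within distance $2$ of its endpoint. By Step 2 and (H), their number is at most
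\[
C_0(1+w/\alpha)+C\le C_E .
\]
Let $P_2$ consist of the endpoints of $I'$ and of those $s\in I'$ for which flight $m$ ends in a grazing collision. There are at most two such $s$ for each scatterer, so $\#P_2\le C_E$.

By Lemma \ref{Halving}, Alice obtains an interval $I''$ of length at least $\eta_2|I|$ and at distance at least $\eta_2|I|$ from $P_2$. Here $0<\eta_2\le\eta_1$ does not depend on $\rho$. Take the position $(I'',m+1,0)$. By \eqref{Growth}, \eqref{Later} and \eqref{Shallow}, its size is at least
\[
\eta_2|I|\cdot\frac{\tau W}{2\sqrt{C_E\rho}}\ \ge\ \frac{\beta\eta_2\tau}{2\sqrt{C_E}}\sqrt\rho\ \ge\ \rho
\]
when $\rho$ is small.
\smallskip

\emph{Step 4: The new position.}
Property (G1) was shown in Step 2. To check (G2), let $s\in I''$, $\delta=\eta_2|I|/2$, $U=[s-\delta,s+\delta]$ and $n\le j\le\min\{m,k\}$. Either flight $j$ ends transversally on one scatterer $O$ for all parameters in $U$, or it is longer than $\ell_j$ for all of them. For the points $z$ considered below we have $|z-q_j|\ge\tau$, and also $|z-q_j|\ge\ell-1$ if $j=n$. Hence Lemma \ref{Thin}(a) gives $D_z'\le-cW$. So $D_z$ changes by at least $c\beta\eta_2\rho$ on each half of $U$.

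Apply this to the collision points on $O$ of the parameters $s\pm\delta$. They lie on opposite sides of the line of $s$, so the depth of this line in $O$ is at least $c\beta\eta_2\rho$. By \eqref{Depth} we get $\cos^2\varphi_{j+1}(s)\ge\e$, if $\e$ is a sufficiently small multiple of $\beta\eta_2\rho$.

Next, let $O'$ be a scatterer other than $O$ and the one where flight $j$ starts. Suppose that $z\in O'$ is within distance $\e$ of a point $x(s,t)$ on the newly covered part of the flight. Then $D_z$ has a zero $s'\in U$. Thus $z=x(s',t')$ with $|t'-t|\le\e+w$. If the flights are longer than $\ell_j$, this is impossible, because $\sigma(s')$ meets no scatterer and its endpoint is at distance at least $\tau/5$ from $O'$. Otherwise the flight of $s'$ meets $O$ before length $t'$, while the flight of $s$ meets $O$ at length at least $t$. By convexity, $O$ comes within distance $\e+2w$ of $x(s,t)$. This contradicts (S) and proves (G2).

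Alice now reduces the size as before and arrives at a good position.
\smallskip

Each round either increases $n$ or multiplies $1+\ell$ by at least $E$. By (G1) and (H) we always have $\ell\le C_0/\alpha$. Hence $n\to\infty$. For the point common to all of Bob's intervals, (G1) and (G2) hold for every flight, and every flight has length at most $C_0/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Plane}]
Condition (H) holds by Lemma \ref{H}. Decrease $\tau$ so that $Z$ has distance at least $\tau$ from $p$ and the scatterers. As in \cite{Duvall}, we intersect over truncations. For $R\in\N$, attach to $p$ and to each scatterer the points of $Z$ within distance $R$ of it. Their number is bounded, since $Z$ is separated. Proposition \ref{Winning} gives an absolute winning set $S_R$, and $\bigcap_RS_R$ is again absolute winning.

A trajectory from this intersection is regular, so its flights have length at most $R-1$ for some $R$. They stay bounded away from their targets for this $R$, and at distance at least $1$ from the remaining points of $Z$. Hence its direction lies in $\Bad_p(\Theta,Z)$.
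\end{proof}

\section{Lorentz Gases in Arbitrary Dimension}\label{SectionSpace}

In this section we assume (F) and put $D=d-1$.

\subsection{Fronts}\label{Fronts}
Consider a trajectory from $p$ with only transversal collisions up to some positive time. The positions of the nearby trajectories at that time form a smooth hypersurface orthogonal to the velocities, called a \emph{front}. Let $B$ be its shape operator, so that variations of position and velocity along the front satisfy $\delta\omega=B\,\delta q$. We recall the rules of propagation; see \cite{BCST}. At time $t$ of the first flight, $B=1/t$. A flight of length $t$ replaces $\delta q$ by $(1+tB)\delta q$ and $B^{-1}$ by $B^{-1}+t$. A collision acts on $\delta q$ by an isometry and, under this identification, adds to $B$ a symmetric operator which is at least $2k_-\cos\varphi$. In particular, $|\delta q|$ never decreases.

\begin{lemma}\label{Convex}
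There is $b>0$ such that $B\ge b$ on every front.
\end{lemma}

\begin{proof}
A time interval of length $L$ contains at most $L/\tau+1$ collisions, and each changes the velocity by $2\cos\varphi$. If all of them had $\cos\varphi<c_0$, for a small constant $c_0$, the trajectory would stay at distance less than $1/L$ from the corresponding points of a straight segment of length $L$. This contradicts (F). Hence $B^{-1}\le L+1/(2k_-c_0)$ at all times.
\end{proof}

Put $\Lambda=1+b\tau/8$. Near a point of a front, the travel time from $p$ is a smooth function $S$ with gradient $\omega$ and with Hessian $B$ on $\omega^\perp$. Let
\[
T=\max\{|\nabla^3S(w,w,w)|:\ w\perp\omega,\ |w|=1\}.
\]
Differentiating $|\nabla S|^2=1$ twice gives $\nabla^3S(\omega,\cdot,\cdot)=-(\nabla^2S)^2$. So bounds for $B$ and $T$ control all derivatives of $S$ up to order three. The next lemma is uniform in the collision angle. Curvature bounds of this kind go back to \cite{BCST}; we include a proof of the form we need.

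\begin{lemma}\label{Third}
Let $M\ge8/\tau$. Consider a piece of trajectory with at most one collision, which is transversal, and which begins and ends with free motion of duration at least $\tau/8$. Suppose $B\le M$ at its start. Then the map between the two fronts expands all tangent vectors by at least $\Lambda$, and at the end
\[
B\le M,\qquad T_{\rm end}\le\Lambda^{-3}T_{\rm start}+C(M).
\]
If $w$ is tangent to the final front and $v$ is the corresponding variation of the collision point, then $|v|\le C(M)|w|$.
\end{lemma}

\begin{proof}
The expansion and the bound on $B$ follow from the rules above. Let $|w|=1$. Denote by $\omega$ and $\omega^+$ the velocities before and after the collision, and by $\nu$ and $\mathcal K$ the normal and the shape operator of the scatterer. Write $v=v^\perp+t\omega$ with $v^\perp\perp\omega$. Then $|v^\perp|\le1$, and $|\delta\omega|,|\delta\omega^+|\le M$. Differentiating $\omega^+-\omega=2\cos\varphi\,\nu$ and taking the normal component shows that $\delta\cos\varphi$ is bounded. Since $\cos\varphi=-\langle\omega,\nu\rangle$, so is $\langle\omega,\mathcal Kv\rangle$. Hence
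\[
k_-|v|^2\le\langle v^\perp,\mathcal Kv\rangle+t\langle\omega,\mathcal Kv\rangle\le C(M)|v| .
\]

Parametrize the boundary of the scatterer near the collision as a graph $X(\xi)$ over its tangent plane. Let $S$ be the travel time of the incoming rays, and put
\[
\Psi(\xi,y)=S(X(\xi))+|y-X(\xi)| .
\]
The travel time after the collision is $S^+(y)=\Psi(\xi(y),y)$, where $\partial_\xi\Psi(\xi(y),y)=0$. Differentiate three times in the direction $w$. The terms containing higher derivatives of $\xi$ vanish, by the last equation and its first derivative. What remains is $\nabla^3\Psi$ evaluated three times on the bounded vector $(\partial_w\xi,w)$. Therefore
\[
\nabla^3S^+(w,w,w)=\nabla^3S(v,v,v)+O(1)=\nabla^3S(v^\perp,v^\perp,v^\perp)+O(1),
\]
with constants depending on $M$. So $T$ increases by at most $C(M)$ from just before the collision to the end.

The same computation applies to the free motion before the collision, or to the whole piece if there is none. One replaces the scatterer by the tangent plane of the initial front. In this case $|v^\perp|\le\Lambda^{-1}$, which gives the factor $\Lambda^{-3}$.
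\end{proof}

Fix a nonempty open set $U\subset S^{d-1}$. The directions tangent to a given scatterer are nowhere dense. So some direction in $U$ reaches, at a positive time and without grazing, a point at distance more than $\tau/4$ from the scatterers. Call a small piece of the front at this point the \emph{initial front}. Choose $M\ge8/\tau$ and $M'\ge C(M)/(1-\Lambda^{-3})$ such that $B\le M$ and $T\le M'$ on it. By Lemma \ref{Third}, these two bounds are preserved.

We now introduce a large integer $m$ and a small number $r>0$. The constants $c,C$ do not depend on $m$ or $r$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $r\to0$ with $m$ fixed, and are uniform in everything else.

A \emph{beam} is a piece of a front with the following properties. It has distance at least $\tau/4$ from the scatterers and satisfies $B\le M$ and $T\le M'$. It is a graph of slope at most $r^{1/2}$ over a convex body $K$ in a hyperplane, which we identify with $\R^D$. We denote the beam by $K$. Position and velocity are functions on $K$ whose first and second derivatives are bounded by $C$.

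\subsection{Passing one scatterer}\label{Passage}
Let $K$ be a beam of diameter $O(r^{0.9})$, and fix $x_0\in K$. Let $O$ be the first scatterer which comes within distance $\tau/5$ of the half-line of $x_0$. By (F) it is reached in bounded time. Let $\psi$ be the signed distance to $\partial O$, negative inside, and let $h(x)$ be minus the minimum of $\psi$ on the line of $x\in K$. The ray $x$ misses $O$ if $h(x)<0$ and hits it transversally if $h(x)>0$. We divide $K$ into convex \emph{pieces}, using a small constant $h_0>0$.

If $|h(x_0)|\ge h_0$, the only piece is $K$. Either all rays miss $O$ at distance at least $h_0/2$ or, by convexity of $\psi$, all hit it with $\cos\varphi\ge c$.

Suppose $|h(x_0)|<h_0$. Then the minimum of $\psi$ along each line is attained at a time $t_*$ where the second derivative is at least $k_-/2$. So $h$ has bounded derivatives up to order two. Its gradient along the front is $-(1+t_*B)\nabla\psi$, whence $c\le|\nabla h|\le C$. By the Morse lemma with parameters, near $t_*$ we have
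\begin{equation}\label{Morse}
\psi(q(x)+t\omega(x))=-h(x)+\zeta(x,t)^2,\qquad c\le\partial_t\zeta\le C .
\end{equation}
Here $\zeta$ is a uniformly smooth function of $t$ and the line. If $h>0$, the collision occurs where $\zeta=-\sqrt h$, and $\cos\varphi\ge c\sqrt h$.

Let $\tilde h$ be the affine approximation of $h$ at $x_0$, so that $h-\tilde h=O(r^{1.8})$ on $K$. Put
\[
K^-=K\cap\{\tilde h\le-r^{1.1}\},\qquad K^+=K\cap\{\tilde h\ge r^{1.1}\}.
\]
Cut $K^+$ into \emph{slices} by the hyperplanes $\sqrt{\tilde h}\in u_0+r^{0.9}\Z$. The offset $u_0$ is chosen in Lemma \ref{Boundary}. The pieces are $K^-$ and the slices, as far as they have nonempty interior.

In every piece $P$ choose a point $x_P$. Follow its trajectory past $O$, until its distance from $O$ has increased to $\tau/3$. Let $g_P(x)$, $x\in P$, be the position of the ray $x$ at that time, projected to the tangent plane of the front at the position of $x_P$. Put $A_P=dg_P(x_P)$. Lemma \ref{Third} applies and gives
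\begin{equation}\label{Expand}
\|A_P^{-1}\|\le\Lambda^{-1}.
\end{equation}
For a slice, put $u_P=\tilde h(x_P)^{1/2}\ge r^{0.55}$. We write $A^{-\top}$ for the inverse transpose of $A$.

\begin{lemma}\label{Linear}
For every piece $P$, the final positions and velocities vary by $O(r^{0.9})$, and
\[
\diam(A_PP)=O(r^{0.9}),\qquad\|dg_P(x)A_P^{-1}-1\|=O(r^{0.35})\quad(x\in P).
\]
If $P$ is a slice, then $|A_P^{-\top}\nabla\tilde h|\le Cu_P$ and $|\det A_P|\ge c/u_P$.
\end{lemma}

\begin{proof}
If $P$ is not a slice, the final position and velocity have bounded first and second derivatives, and the claims follow from \eqref{Expand}.

Let $P$ be a slice and $u=\sqrt h$. Since $u-\tilde h^{1/2}=O(r^{1.25})$, the function $u$ varies by at most $2r^{0.9}$ on $P$. By \eqref{Morse}, the collision time, and with it the final position and velocity, are functions of $(x,u)$ with bounded first and second derivatives. This gives the first claim. Writing $g_P(x)=F(x,u(x))$, we have
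\begin{equation}\label{Derivative}
dg_P=\partial_xF+\frac1{2u}\,\partial_uF\otimes\nabla h .
\end{equation}
The function $\langle\nabla h(x_P),\cdot\rangle$ varies by $O(u_Pr^{0.9})$ on $P$. This gives the bound on the diameter.

By Lemma \ref{Third}, a unit variation of the final position corresponds to bounded variations of $x$ and of the collision point. The collision time then has a bounded variation as well, and so has $u=-\zeta$. As $\nabla h=2u\nabla u$, we get
\begin{equation}\label{Normal}
|A_P^{-\top}\nabla h(x_P)|\le Cu_P .
\end{equation}
The same holds for $\nabla\tilde h=\nabla h(x_P)+O(r^{0.9})$. So one singular value of $A_P$ is at least $c/u_P$, and the others are at least $1$. This bounds the determinant.

Finally, by \eqref{Derivative}, $dg_P(x)-A_P$ is the sum of an operator of norm $O(r^{0.9}/u_P)$ and of $O(r^{0.9}/u_P^2)$ times $\partial_uF\otimes\nabla h(x_P)$. By \eqref{Expand} and \eqref{Normal}, both terms have norm $O(r^{0.9}/u_P)=O(r^{0.35})$ after multiplication by $A_P^{-1}$ on the right.
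\end{proof}

During this passage, the rays of $P$ stay at distance at least $\tau/6$ from all other scatterers. They either miss $O$ at distance at least $r^{1.1}/2$, or hit it with $\cos\varphi\ge cr^{0.55}$.

\subsection{A weighted boundary estimate}\label{Weighted}
For a convex body $K\subset\R^D$ put
\[
\mathcal Z(K)=r\,\frac{\area(\partial K)}{\vol K}.
\]
For $D=1$, area means counting measure. We use three elementary facts on convex bodies. The body $K$ contains a ball of radius $r/\mathcal Z(K)$. Convex subsets of $K$ have boundary area at most $\area(\partial K)$; in particular, a slab of width $tr$ contains at most the fraction $t\mathcal Z(K)$ of $K$. A hyperplane section has area at most $D\vol K$ divided by the width of $K$ in the normal direction.

For a piece $P$ of $K$ put $\pi_P=\vol P/\vol K$. With $\mathbf n$ the unit normal of $\partial P$, a change of variables gives
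\begin{equation}\label{Change}
\pi_P\,\mathcal Z(A_PP)=\frac r{\vol K}\int_{\partial P}|A_P^{-\top}\mathbf n| .
\end{equation}
Call the passage \emph{narrow} if $|h(x_0)|<h_0$, $K^-\ne\emptyset$, and the oscillation $\Delta$ of $\tilde h$ on $K$ is less than $r^{0.95}$.

\begin{lemma}\label{Boundary}
The offset $u_0$ can be chosen such that
\begin{equation}\label{Sum}
\sum_P\pi_P\,\mathcal Z(A_PP)\le(\Lambda^{-1}+o(1))\,\mathcal Z(K)+o(1)
\end{equation}
if the passage is not narrow. If it is narrow, this bound holds separately for the term $P=K^-$ and for the sum over the slices.
\end{lemma}

\begin{proof}
By \eqref{Expand} and \eqref{Change}, the parts of the boundaries $\partial P$ which lie in $\partial K$ contribute at most $\Lambda^{-1}\mathcal Z(K)$ in total. It remains to estimate the new faces.

Let $a(u)$ be the area of the section $K\cap\{\tilde h=u^2\}$. On a face of a slice in this section, the integrand in \eqref{Change} is at most $Cu$, by Lemma \ref{Linear}. The face at $u=r^{0.55}$ thus contributes at most $Cr^{0.55}\mathcal Z(K)$. The average over $u_0$ of the sum of $u\,a(u)$ over the other faces is at most
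\[
2r^{-0.9}\int_0^\infty u\,a(u)\,du\le Cr^{-0.9}\vol K .
\]
For a suitable $u_0$, these faces therefore contribute at most $Cr^{0.1}$.

If $\Delta\ge r^{0.95}$, the new face of $K^-$ has area at most $Cr^{-0.95}\vol K$ and contributes at most $Cr^{0.05}$. This proves \eqref{Sum} for a passage which is not narrow. For a narrow passage we use $\area(\partial K^-)\le\area(\partial K)$ instead.
\end{proof}

The loss of a factor $2$ in a narrow passage is the only obstacle, and we compensate it by a gain in volume. Put $\gamma=1/\log(1/r)$. Let $n_P$ be the number of slices if $P$ is a slice, and $n_P=1$ otherwise. We \emph{keep} the piece $P$ if
\[
\pi_P\ge\gamma/n_P\qquad\text{and}\qquad\mathcal Z(A_PP)\le r^{-0.05}.
\]
The pieces violating the first condition have total fraction at most $2\gamma$. By Lemma \ref{Boundary}, those violating the second have total fraction at most $r^{0.05}(2\mathcal Z(K)+1)$. The slab $|\tilde h|<r^{1.1}$ has fraction at most $Cr^{0.1}\mathcal Z(K)$. Hence
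\begin{equation}\label{Mass}
\sum_{P\text{ kept}}\pi_P\ge1-o(1)\,(1+\mathcal Z(K)).
\end{equation}

Let $P$ be kept, and take $x_P$ and $g_P(x_P)$ as origins. By Lemma \ref{Linear}, the map $g_P\circ A_P^{-1}$ is injective on the convex set $A_PP$, has Jacobian $1+o(1)$, and moves points by $O(r^{1.25})$. The set $A_PP$ contains a ball of radius $r^{1.05}$. Let $K_P$ be the image of $A_PP$ under the homothety of ratio $1-r^{0.1}$ about the center of this ball. Then $K_P$ has distance at least $r^{1.15}$ from the boundary of $A_PP$. By the contraction principle, it lies in the image of the interior of $P$ under $g_P$. By Lemmas \ref{Third} and \ref{Linear}, the part of the new front over $K_P$ is a beam of diameter $O(r^{0.9})$. We call it a \emph{child} of $K$.

Fix $H>0$ and $\theta$ with
\[
\Lambda^{-1}(1+e^{-H/20})<\theta<1 ,
\]
and define
\[
\Phi(K)=\mathcal Z(K)\,\Big(\frac{\vol K}{r^D}\Big)^{-H\gamma}.
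\]
A ball of radius $r$, and every child, has volume between $cr^{1.05D}$ and $O(r^{0.9D})$. Since $r^{\gamma}=1/e$, such beams satisfy, for small $r$,
\begin{equation}\label{Compare}
e^{-HD}\mathcal Z(K)\le\Phi(K)\le e^{HD}\mathcal Z(K).
\end{equation}

\begin{proposition}\label{Contraction}
For such a beam $K$ and small $r$,
\[
\sum_{P\text{ \rm kept}}\pi_P\,\Phi(K_P)\le\theta\,\Phi(K)+o(1).
\]
\end{proposition}

\begin{proof}
If a kept piece $P$ is not a slice, then $\vol(A_PP)\ge\gamma\vol K$. For the slices, let $\bar u$ be the maximum of $\tilde h^{1/2}$ on $K^+$. This function oscillates by at most $\Delta/\bar u$ on $K^+$, so $n_P\le2+\Delta r^{-0.9}/\bar u$. By Lemma \ref{Linear}, a kept slice satisfies
\[
\vol(A_PP)\ge\frac c{\bar u}\cdot\frac\gamma{n_P}\vol K\ge\frac{c\,\gamma}{2\bar u+\Delta r^{-0.9}}\vol K .
\]
The denominator is always $O(1)$. In a narrow passage we have $\bar u^2\le\Delta<r^{0.95}$, and the denominator is at most $3r^{0.05}$.

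Now $\gamma^{\gamma}\to1$ as $r\to0$. Hence $(\vol K_P/\vol K)^{-H\gamma}$ is at most $1+o(1)$ for all children, and at most $e^{-H/20}+o(1)$ for the slices of a narrow passage. Moreover $\mathcal Z(K_P)=(1+o(1))\mathcal Z(A_PP)$. The claim follows from Lemma \ref{Boundary}, \eqref{Compare} and the choice of $H$.
\end{proof}

\subsection{Proof of Theorem \ref{Space}}\label{ProofSpace}
Start with a beam $V$ which is a ball of radius $r$, and take children $m$ times. Give each descendant $K$ the mass $\pi(K)$, the product of the fractions $\pi_P$ along its ancestry. The inverse of the composed maps $g_P$ embeds $K$ into $V$, with a Jacobian which is constant up to a factor $1+o(1)$. The image occupies the fraction $(1+o(1))\pi(K)$ of $V$. Within one generation, these images are disjoint. Each single inverse $g_P^{-1}$ is $(1+o(1))\Lambda^{-1}$-Lipschitz on $K_P$.

We have $\mathcal Z(V)=D$. By Proposition \ref{Contraction} and \eqref{Compare},
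\begin{equation}\label{Generation}
\sum_{K\text{ in generation }j}\pi(K)\,\mathcal Z(K)\le C\theta^j+o(1),\qquad0\le j\le m .
\end{equation}
By \eqref{Mass}, generation $m$ has total mass $1-o(1)$. Its members with $\mathcal Z(K)\le1/2$ therefore have mass at least $1-2C\theta^m-o(1)$.

Such a member contains a ball of radius $2r$. Its image under the homothety of ratio $1/2$ about the center of this ball consists of centers of $r$-balls contained in $K$. Choose a maximal set of points in this image with mutual distances greater than $2r$. We obtain disjoint closed $r$-balls which fill at least the fraction $4^{-D}$ of $K$. Each of them is again a beam.

Discard a ball if it contains a ray whose velocity in some generation $0\le j\le m$ is within $r^2$ of $\Theta$. Let $K$ belong to generation $j$. By Lemma \ref{Convex}, the points of $K$ with velocity within $r^2$ of a given vector form a set of diameter at most $Cr^2$. The preimage in $K$ of one of our balls has diameter at most $3r\Lambda^{j-m}$. For small $r$, the balls discarded on account of $K$ thus have their preimages in $\#\Theta$ slabs of width $Cr\Lambda^{j-m}$. By \eqref{Generation} and $\Lambda^{-1}<\theta$, all discarded balls together occupy at most the fraction
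\[
C\,\#\Theta\sum_{j=0}^m\Lambda^{j-m}\theta^j+o(1)\le C\,\#\Theta\,(m+1)\theta^m+o(1)
\]
of $V$.

Take $m$ large and then $r$ small. The remaining balls then give embeddings $V\to V$ as required for Lemma \ref{Tree}, with
\[
\kappa=4^{-D}/2,\qquad\lambda=2\Lambda^{-m}.
\]
All estimates are uniform in the beam $V$. So we may begin with a ball in the initial front and repeat the construction on every remaining ball indefinitely.

A ray of the limit set passes each scatterer with the margins stated at the end of Subsection \ref{Passage}, and its flights are bounded by (F). Its trajectory is therefore regular. A passage contains at most one collision, so from the initial front onwards every velocity of the ray has distance at least $r^2$ from $\Theta$. The velocities before the initial front are finitely many local diffeomorphisms of the initial direction, by Lemma \ref{Convex}. We may thus choose the first ball such that they avoid $\Theta$ as well.

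The first ball corresponds diffeomorphically to a subset of $U$. Lemma \ref{Tree} gives
\[
\dim\big(\Bad_p(\Theta,\emptyset)\cap U\big)\ge D-\frac{(D+1)\log4}{m\log\Lambda-\log2}.
\]
Letting $m\to\infty$ finishes the proof.\qed

\section{Applications}\label{Apps}

\subsection{Nondense orbits of Sinai billiards}
A periodic gas defines a billiard flow on a torus, with a compact phase space of dimension $2d-1$. A \emph{grazing vector} is a unit vector tangent to a scatterer.

\begin{corollary}\label{Sinai}
Consider a periodic Lorentz gas in $\R^d$.
\begin{itemize}
\item[1.] Let $d=2$ and let $Y$ be a countable subset of the phase space. At every point of the table, the directions whose two-sided orbit closure misses $Y$ and all grazing vectors form an absolute winning set. The set of all such vectors is thick in the phase space.
\item[2.] Let $d\ge2$, assume finite horizon, and let $Y$ be finite. The vectors whose forward orbit closure misses $Y$ and all grazing vectors form a thick set.
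\end{itemize}
\end{corollary}

\begin{proof}
The closure of a regular orbit contains no grazing vector. Indeed, a flight which approaches a grazing vector at $O$ must have an endpoint on $O$, and its collision angle there would tend to $\pi/2$. An orbit whose velocities stay away from the velocities of $y\in Y$ does not accumulate at $y$. Here a point $y$ on the boundary has two velocities, the incoming and the outgoing one.

For the first part, intersect the sets given by Theorem \ref{Plane} for all $y\in Y$, and their images under the antipodal map. For the second part use Theorem \ref{Space}. In both cases the set is thick in the sphere of directions over every point of the table. By Marstrand's slicing theorem, a set whose fibres over an open subset of $\R^d$ all have dimension $d-1$ has dimension at least $2d-1$; see \cite{KM}.
\end{proof}

\subsection{Several tables and fractal sets of directions}
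The properties listed in Subsection \ref{Game} give at once the following consequence of Theorem \ref{Plane}.

\begin{corollary}
Consider countably many planar Lorentz gases, each periodic or of finite horizon, and countably many starting points in each table. Let $S$ be the set of badly approximable numbers $s$ such that, in every table and from every starting point, the trajectory with initial angle $s$ is regular. Then $S$ is absolute winning. In particular, it meets the middle third Cantor set in a set of Hausdorff dimension $\log2/\log3$.
\end{corollary}

\begin{remark}
For instance, there is one initial condition which has bounded free flights among the discs of radius $a$ centered at $\Z^2$, simultaneously for all rational $a\in(0,1/2)$. The bound depends on $a$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALP} E. Araujo, Y. Lima and M. Poletti, \emph{Symbolic dynamics for nonuniformly hyperbolic maps with singularities in high dimension}, Mem. Amer. Math. Soc. (2024).

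\bibitem{BCST} P. B\'alint, N. Chernov, D. Sz\'asz and I. P. T\'oth, \emph{Geometry of multi-dimensional dispersing billiards}, Ast\'erisque 286 (2003), 119--150.

\bibitem{BT1} P. B\'alint and I. P. T\'oth, \emph{Exponential decay of correlations in multi-dimensional dispersing billiards}, Ann. Henri Poincar\'e 9 (2008), 1309--1369.

\bibitem{BT2} P. B\'alint and I. P. T\'oth, \emph{Example for exponential growth of complexity in a finite horizon multi-dimensional dispersing billiard}, Nonlinearity 25 (2012), 1275--1297.

\bibitem{BFK} R. Broderick, L. Fishman and D. Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems 31 (2011), 1095--1107.

\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 319--339.

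\bibitem{Chernov} N. Chernov, \emph{Decay of correlations and dispersing billiards}, J. Stat. Phys. 94 (1999), 513--556.

\bibitem{CM} N. Chernov and R. Markarian, \emph{Chaotic Billiards}, Math. Surveys Monogr. 127, Amer. Math. Soc., 2006.

\bibitem{Dani} S. G. Dani, \emph{Bounded orbits of flows on homogeneous spaces}, Comment. Math. Helv. 61 (1986), 636--660.

\bibitem{DST} J. De Simoi and I. P. T\'oth, \emph{An expansion estimate for dispersing planar billiards with corner points}, Ann. Henri Poincar\'e 15 (2014), 1223--1243.

\bibitem{DL} M. F. Demers and C. Liverani, \emph{Recent progress in the application of transfer operators to dispersing billiards}, arXiv:2606.10155.

\bibitem{DWY} M. F. Demers, P. Wright and L.-S. Young, \emph{Escape rates and physically relevant measures for billiards with small holes}, Comm. Math. Phys. 294 (2010), 353--388.

\bibitem{Dolgopyat} D. Dolgopyat, \emph{Bounded orbits of Anosov flows}, Duke Math. J. 87 (1997), 87--114.

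\bibitem{Duvall} J. Duvall, \emph{Strong-winning target avoidance for Manneville--Pomeau maps}, arXiv:2606.17224.

\bibitem{Ji} H. Ji, \emph{Absolute winning properties of exceptional sets for rational maps}, arXiv:2610.27796.

\bibitem{KM} D. Kleinbock and G. A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996), 141--172.

\bibitem{LM} Y. Lima and C. Matheus, \emph{Symbolic dynamics for non-uniformly hyperbolic surface maps with discontinuities}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1--38.

\bibitem{McMullen} C. T. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. 20 (2010), 726--740.

\bibitem{Schmidt} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{Sinai} Ya. G. Sinai, \emph{Dynamical systems with elastic reflections}, Russian Math. Surveys 25 (1970), 137--189.

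\bibitem{Tseng1} J. Tseng, \emph{Schmidt games and Markov partitions}, Nonlinearity 22 (2009), 525--543.

\bibitem{Tseng2} J. Tseng, \emph{Nondense orbits for Anosov diffeomorphisms of the $2$-torus}, arXiv:1503.02273.

\bibitem{Urbanski} M. Urba\'nski, \emph{The Hausdorff dimension of the set of points with nondense orbit under a hyperbolic dynamical system}, Nonlinearity 4 (1991), 385--397.

\bibitem{Wu} W. Wu, \emph{Schmidt games and nondense forward orbits of certain partially hyperbolic systems}, arXiv:1311.5309.

\end{thebibliography}

\end{document}
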